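\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\He}{\mathcal H^{\rm e}}
\newcommand{\Ho}{\mathcal H^{\rm o}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bip}[1]{\langle #1\rangle_{\mathcal B}}
\newcommand{\gip}[1]{\langle #1\rangle_{\Gamma}}
\newcommand{\intC}{\int_{\mathcal C}}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
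\DeclareMathOperator{\sgn}{sgn}

\title{The Segal--Bargmann Transform for $\mathfrak{osp}(m,2|2n)$ in Every Superdimension and Superunitarity of the Minimal Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbier, Claerebout and De Bie constructed a Segal--Bargmann transform between the Schr\"odinger and Fock models of the minimal representation of $\mf{osp}(m,2|2n)$. Their result concerns Lie superalgebra modules and assumes $m-2n\geq4$. We remove both restrictions. For all $m\geq2$ and $n\geq0$ the transform is a form-preserving isomorphism, and it gives an equivalence between superunitary representations of the Lie supergroup, in the sense of de Goursac and Michel. For $m-2n\in\{2,0,-2,\dots\}$ these representations come from a submodule of finite codimension. The Hilbert superspaces are explicit and unique, and the integral formula for the transform holds on the completion.
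\end{abstract}

\section{Introduction}

Bargmann's transform \cite{Ba} identifies $L^2(\R^m)$ with a Hilbert space of entire functions, and thereby identifies two realisations of the metaplectic representation. Hilgert, Kobayashi, M\"ollers and {\O}rsted \cite{HKMO} found its analogue for the minimal representation of any Hermitian Lie group of tube type. For the conformal group ${\rm SO}_0(m,2)$ it has the form
\begin{equation}\label{EqIntro}
\SB f(z)=e^{-z_0}\intC f(x)\,\mathbb I(x|z)\,e^{-2x_0},
\end{equation}
where $\mc C$ is the forward light cone and $\mathbb I$ is a renormalised I-Bessel function.

Barbier and Frahm \cite{BF} constructed a minimal representation of the supergroup ${\rm OSp}(p,q|2n)$. Barbier, Claerebout and De Bie \cite{BCD} then extended \eqref{EqIntro} to $\mf{osp}(m,2|2n)$. Their main result \cite[Theorems 6.3 and 6.6, Proposition 6.4]{BCD} says that, for superdimension $M=m-2n\geq4$, the transform is an isomorphism from the Schr\"odinger module $W$ onto the polynomial Fock module $F$ and preserves the invariant forms. It involves no completion and no group action.

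For $n\geq1$ these modules cannot be unitary in the standard sense \cite{NS}. De Goursac and Michel \cite{dGM} proposed a wider notion of superunitarity, modelled on Krein spaces. It applies to minimal representations of $\mathbb D(2,1;\alpha)$ with $\alpha<0$ \cite{BC2} and of the metaplectic supergroup \cite{Cl}. The orthosymplectic minimal representation was integrated in \cite{BF} only on a Fr\'echet space, by means of \cite{Al}. The introductions of \cite{BF,BC3,Cl} all remark that it does not seem to be superunitary even in the wider sense.

In this article we prove the following for all $m\geq2$ and $n\geq0$.
\begin{itemize}\itemsep=0pt
\item The main result of \cite{BCD} holds with no condition on $M$ (Theorems \ref{ThIP} and \ref{ThUnit}). For $M\leq2$ the integral is defined by analytic continuation.
\item For $M\in\{2,0,-2,\dots\}$ the forms on $W$ and $F$ are degenerate. Their radicals have finite codimension and carry new non-degenerate invariant forms, which the transform also preserves (Theorems \ref{ThDec} and \ref{ThUnit}).
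\item The modules with non-degenerate form integrate to superunitary representations of the supergroup, in a unique way (Theorems \ref{ThSUR} and \ref{ThUnique}). Formula \eqref{EqIntro} is an equivalence between them (Theorem \ref{ThMain}).
\end{itemize}
The completed Fock space consists of holomorphic superfunctions. The completed Schr\"odinger space is realised by distributions, because a componentwise $L^2$-norm is incompatible with the group action. We also write the form on the Fock space as an integral over the complex cone, which was not available in \cite{BCD}. This last formula misses finitely many degrees when $M\leq1$ is odd.

Several of our tools come from earlier work. The idea of obtaining the intertwiner by exponentiating the Cayley transform is used in \cite{BC1,BC3}, and Theorem \ref{ThIP} is a variant of it. Riesz superdistributions were introduced, for general linear supergroups, by Alldridge and Shaikh \cite{AS}. The harmonic polynomials in the proof of Proposition \ref{PropExplicit} are those of De Bie, Eelbode and Sommen \cite{DES}, and the proposition is an analogue of a formula of Faraut and Kor\'anyi \cite{FK}. A fundamental symmetry built from signs of Pochhammer symbols appears in \cite{BC2}. Completions other than $L^2$ occur on flat superspace in \cite{CD}.

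\subsection{Structure of the paper}

Section \ref{SecPre} fixes notation. In Section \ref{SecInt} we construct the integral for every $M$. Section \ref{SecFock} computes the invariant form on the Fock space. In Section \ref{SecModel} we decompose the Fock module and integrate it. The key point is that the even generators commute with the fundamental symmetry up to bounded operators. Section \ref{SecSB} treats the Segal--Bargmann transform. Appendix \ref{App} gives an abstract argument for superunitarity which also applies to ${\rm OSp}(p,q|2n)$.

\section{Preliminaries and notations}\label{SecPre}

Throughout, $m\geq2$, $n\geq0$ and $\N=\{0,1,\dots\}$. We write $\imath$ for the imaginary unit and $(a)_k$ for the Pochhammer symbol. Put
\[
M:=m-2n,\qquad \nu:=\tfrac M2-1 .
\]
We call $M$ \emph{exceptional} if $\nu\in-\N$ and \emph{regular} otherwise. Set $\kappa:=1-\nu$ in the exceptional case and $\kappa:=0$ in the regular case. For $k\in\N$, the number $\Gamma(\nu+k)$ is then finite exactly when $k\geq\kappa$.

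Sesquilinear forms are even and linear in the first argument. A form is \emph{superhermitian} if $\ip{u,v}=(-1)^{|u||v|}\overline{\ip{v,u}}$. It is \emph{invariant} under a real Lie superalgebra if $\ip{Xu,v}=-(-1)^{|X||u|}\ip{u,Xv}$ for all $X$.

\subsection{Superpolynomials}

We use the conventions of \cite{BCD}. Let $\mc P=\mc P^{\rm e}\otimes\Lambda$ be the algebra of complex polynomials in even variables $x_0,\dots,x_{m-1}$ and odd variables $x_m,\dots,x_{m+2n-1}$, and $\mc P_k$ its part of degree $k$. Monomials in the odd variables are written $\theta^I$. A bar over a polynomial conjugates its coefficients. Let
\[
\beta=(\beta_{ij})=\operatorname{diag}\left(-1,\ I_{m-1},\ \begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}\right),\qquad \beta^{-1}=(\beta^{ij}),
\]
and let $\partial_i$ be the superderivation with $\partial_ix_j=\beta_{ij}$. We write $\E$ for the Euler operator and
\[
R^2=\sum\beta^{ij}x_ix_j=Q+\theta^2,\qquad \Delta=\sum\beta^{ij}\partial_i\partial_j=\Delta_{\rm e}+\Delta_{\rm o},\qquad L_{ij}=x_i\partial_j-(-1)^{|i||j|}x_j\partial_i .
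\]
Here $Q$ and $\Delta_{\rm e}$ involve the even variables, and $\theta^2$ and $\Delta_{\rm o}$ the odd ones. We have $\partial_iR^2=2x_i$, $[\Delta,x_i]=2\partial_i$ and $[\Delta,R^2]=4\E+2M$.

A tilde changes the sign of the component with index $0$. For a second set of variables $y$, supercommuting with $x$, put $x\cdot y:=\sum\beta^{ij}\tilde x_iy_j$ and $x|y:=2\,x\cdot y$. Then $\tilde\partial_i(x\cdot y)=y_i$.

The \emph{Fischer product} $\ip{p,p'}:=p(\tilde\partial)\bar p'|_{x=0}$ is superhermitian and satisfies
\begin{equation}\label{EqFischer}
\ip{x_ip,p'}=(-1)^{|i||p|}\ip{p,\tilde\partial_ip'},\qquad \ip{R^2p,p'}=\ip{p,\Delta p'} .
\end{equation}
It is the product of its restrictions to $\mc P^{\rm e}$ and $\Lambda$, and the first of these is positive definite.

\subsection{Spherical harmonics}

Let $\mc H_k\subset\mc P$, $\He_k\subset\mc P^{\rm e}$ and $\Ho_k\subset\Lambda$ be the harmonic polynomials of degree $k$. We only need the purely even and purely odd Fischer decompositions (see \cite{DES}):
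\[
\mc P^{\rm e}=\bigoplus_{a,b\geq0}Q^a\He_b,\qquad \Lambda=\bigoplus_{i+j\leq n}\theta^{2i}\Ho_j,\qquad \theta^{2(n-j+1)}\Ho_j=0 .
\]
Both are orthogonal. For $h\in\He_b$ and $g\in\Ho_j$,
\begin{equation}\label{EqLap}
\Delta(Q^ah)=4a\big(\tfrac m2+b+a-1\big)Q^{a-1}h,\qquad \Delta(\theta^{2i}g)=4i(j-n+i-1)\theta^{2i-2}g .
\end{equation}
The spaces $\Ho_0,\dots,\Ho_n$ are inequivalent simple $\mf{sp}(2n)$-modules. For $m\geq3$ the $\He_b$ are inequivalent simple $\mf{so}(m)$-modules. Put $\zeta_\pm:=x_0\pm x_1$. For $m=2$ and $b\geq1$ we have $\He_b=\C\zeta_+^b\oplus\C\zeta_-^b$.

Let $F:=\mc P/\ip{R^2}$. Replacing $\theta^2$ by $-Q$ gives
\begin{equation}\label{EqF}
F\cong\bigoplus_{j=0}^n\big(\mc P^{\rm e}/\ip{Q^{n-j+1}}\big)\otimes\Ho_j=\bigoplus_{b\geq0,\ a+j\leq n}E_{abj},\qquad E_{abj}:=Q^a\He_b\otimes\Ho_j .
\end{equation}
The first isomorphism is one of $\mc P^{\rm e}$-modules. The variables of $F$ will usually be called $z$.

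\subsection{The Schr\"odinger and Fock representations}

Define the Bessel operators $\mc B_i^\lambda:=2(\lambda+\E)\partial_i-x_i\Delta$ and $\mc B_i:=\mc B_i^\nu$. We realise $\g=\mf{osp}(m,2|2n)$ as the TKK algebra $J^-\oplus\mf{istr}(J)\oplus J^+$ of the spin factor Jordan superalgebra, as in \cite{BCD}. It is generated by the basis vectors $e_l^\pm$ of $J^\pm$. For every $M$ the formulas
\begin{gather*}
\pi(e_l^-)=-2\imath x_l,\qquad \pi(e_l^+)=-\tfrac\imath2\tB_l,\qquad \pi(L_{e_0})=-\nu-\E,\\
\pi(L_{e_i})=-L_{0i},\qquad \pi([L_{e_i},L_{e_j}])=L_{ij}\qquad(l\geq0,\ i,j\geq1)
\end{gather*}
define a representation which preserves $\ip{R^2}$; see \cite{BCo} and \cite[Proposition 4.9]{BF}.

The functions on the forward cone $\mc C$ are the smooth superfunctions on $\{x_0>0\}$ modulo $R^2$. The \emph{Schr\"odinger module} is the space of functions on $\mc C$ given by
\[
W:=\pi(U(\g))e^{-2x_0}=Fe^{-2x_0}.
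\]
The first isomorphism in \eqref{EqF} also holds for smooth functions, and the ordinary forward cone is Zariski dense in $\{Q=0\}$. Hence $p\mapsto pe^{-2x_0}$ is a bijection $F\to W$.

The \emph{Fock module} is $F$ with the action $\rho:=\pi_\C\circ c$, where $c=\exp(\frac\imath2\ad e_0^-)\exp(\imath\ad e_0^+)$ is the Cayley transform. By \cite[Section 5.1]{BCD}, $\rho(\g)$ is the real span of
\begin{equation}\label{EqRho}
z_l-\tB_l,\qquad \imath(z_l+\tB_l),\qquad \imath(\nu+\E),\qquad \imath L_{0i},\qquad L_{ij}\qquad(l\geq0,\ i,j\geq1).
\end{equation}
The first two families generate it. An invariant form on a submodule of $F$ therefore makes different degrees orthogonal and satisfies
\begin{equation}\label{EqAdj}
\ip{z_iu,v}=(-1)^{|i||u|}\ip{u,\tB_iv}\qquad\text{for all }i\geq0 .
\end{equation}
Conversely, a superhermitian form satisfying \eqref{EqAdj} is invariant. By \eqref{EqAdj}, every invariant form on $F$ equals $\ip{1,1}$ times the \emph{Bessel--Fischer product} $\bip{u,v}:=u(\tB)\bar v|_{z=0}$. The latter is invariant for every $M$ \cite[Proposition 5.2]{BCD}.

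\subsection{Superunitary representations}

\begin{Definition}[\cite{dGM}]
A \emph{Hilbert superspace} is a super-vector space $\mc K$ with a superhermitian form which admits a \emph{fundamental symmetry}. This is an even operator $S$ preserving the form, with $S^2u=(-1)^{|u|}u$, such that $(u,v):=\ip{u,Sv}$ makes $\mc K$ a Hilbert space.

A \emph{superunitary representation} of a Lie supergroup $(G_0,\g)$ on $\mc K$ is a pair $(\sigma_0,\sigma)$ such that:
\begin{itemize}\itemsep=0pt
\item $\sigma_0$ is a strongly continuous representation of $G_0$ by bounded even operators preserving the form;
\item $\sigma$ is a representation of $\g$ on the smooth vectors $\mc K^\infty$ which extends ${\rm d}\sigma_0$, leaves the form invariant, and satisfies $\sigma_0(g)\sigma(Y)\sigma_0(g)^{-1}=\sigma(\Ad(g)Y)$.
\end{itemize}
\end{Definition}

We take $G=(G_0,\g)$ with $G_0={\rm SO}_0(m,2)\times{\rm Sp}(2n,\R)$ if $m$ is even. If $m$ is odd, we pass to the double cover determined by the double cover of ${\rm SO}(2)$.

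\section{The integral on the Schr\"odinger model}\label{SecInt}

\subsection{Riesz superdistributions}

Let $\Omega=\{Q<0,\ x_0>0\}\subset\R^m$. We recall the Riesz distributions; see \cite{Ri} and \cite[Chapter VII]{FK}. For large $\operatorname{Re}\lambda$ they are
\begin{equation}\label{EqRiesz}
\mc R_\lambda=\frac{(-Q)^{\lambda-m/2}\,1_\Omega}{2^{2\lambda-1}\pi^{m/2-1}\Gamma(\lambda)\Gamma(\lambda+1-m/2)} .
\end{equation}
They extend to an entire family of tempered distributions supported in $\overline\Omega$. The Laplace transform of $\mc R_\lambda$ at $y\in\Omega$ is $(-Q(y))^{-\lambda}$.

For $f$ in the Schwartz space $\mc S:=\mc S(\R^m)\otimes\Lambda$ put
\[
\mc I_\lambda(f):=\sum_{l=0}^n\frac{(\lambda)_l}{l!}\,\mc R_{\lambda+l}\big(\Delta_{\rm o}^lf|_{\theta=0}\big).
\]
We regard functions such as $pe^{-x_0}$ as elements of $\mc S$ by tacitly cutting them off outside a neighbourhood of $\overline\Omega$ of fixed width.

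\begin{Lemma}[properties of $\mc I_\lambda$]\label{LemI}
The following hold.
\begin{itemize}\itemsep=0pt
\item[$(1)$] $\mc I_\lambda(e^{-x\cdot y})=(-R_y^2)^{-\lambda}$ if the even part of $y$ lies in $\Omega$.
\item[$(2)$] $\mc I_\lambda(f(tx))=t^{-2\lambda}\mc I_\lambda(f)$ for $t>0$, and $\mc I_\nu(R^2f)=0$.
\item[$(3)$] If $M$ is exceptional, then $\mc I_\nu(f)=((-\Delta)^{\kappa-1}f)(0)$.
\item[$(4)$] $\mc I_\lambda\big((\mc B_i^\lambda f)g\big)=(-1)^{|i||f|}\mc I_\lambda\big(f\,\mc B_i^\lambda g\big)$ for $f,g\in\mc Pe^{-2x_0}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $\Delta_{\rm o}e^{-x\cdot y}=\theta_y^2e^{-x\cdot y}$, part (1) is the binomial series for $(-Q(y)-\theta_y^2)^{-\lambda}$. A tempered distribution supported in $\overline\Omega$ is determined by its Laplace transform. So (2) and (3) follow from (1) and the identity $\Delta(-R^2)^{-\lambda}=-4\lambda(\lambda-\nu)(-R^2)^{-\lambda-1}$.

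For (4), put $w=y+y'$ and $\Psi=(-R_w^2)^{-\lambda-1}$. We have
\[
\tB_i^\lambda e^{-x\cdot y}=\big(2(x\cdot y-\lambda)y_i-\tilde x_iR_y^2\big)e^{-x\cdot y},\qquad \mc I_\lambda(\tilde x_ie^{-x\cdot w})=-2\lambda w_i\Psi,
\]
where the second identity is the derivative of (1). Using $R_w^2-2\sum\beta^{kl}w_ky_l=R_{y'}^2-R_y^2$ we obtain
\[
\mc I_\lambda\big((\tB_i^\lambda e^{-x\cdot y})e^{-x\cdot y'}\big)=2\lambda\Psi\,\big(y_iR_{y'}^2+y_i'R_y^2\big).
\]
This is symmetric in $y$ and $y'$. Comparing Taylor coefficients at $y=y'=(2,0,\dots,0)$ gives (4).
\end{proof}

\subsection{The integral over the cone}

Let $\mc S_d$ be the span of the products $p\varphi$ with $p\in\mc P_d$ and $\varphi\in\mc S$.

\begin{Definition}
We set
\[
\int_Wf:=16^\nu\,\mc I_\nu(f),\qquad \intC f:=16^\nu\lim_{\lambda\to\nu}\Gamma(\lambda)\,\mc I_\lambda(f).
\]
\end{Definition}

The first functional is defined for every $M$, vanishes on multiples of $R^2$, and satisfies $\int_We^{-4x_0}=1$. For regular $M$ we have $\intC=\Gamma(\nu)\int_W$. For exceptional $M$ we use $\intC$ only on $\mc S_{2\kappa-1}=\mc S_{3-M}$. There $\mc I_\nu$ vanishes by Lemma \ref{LemI}(3), so $\intC$ is a multiple of the tempered distribution $\partial_\lambda\mc I_\lambda|_{\lambda=\nu}$.

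Normalise the Berezin integral by $\int_Be^{-\theta^2}=1$. Put $s^2=x_1^2+\dots+x_{m-1}^2$ and $r=\sqrt{s^2+\theta^2}$.

\begin{Proposition}\label{PropCone}
If $d>2-M$ and $f\in\mc S_d$, then
\[
\intC f=4^\nu\pi^{1-m/2}\int_{\R^{m-1}}\int_B\frac{f|_{x_0=r}}{r}\,{\rm d}x_1\cdots{\rm d}x_{m-1},
\]
and the outer integral converges absolutely.
\end{Proposition}

\begin{proof}
For $u\in\Lambda$ we have
\[
\int_B\frac{(-\theta^2)^{n-l}}{(n-l)!}\,u=\frac{(\Delta_{\rm o}^lu)(0)}{4^l\,l!}.
\]
Indeed, both sides equal $(-n)_l$ for $u=\theta^{2l}$, and both vanish on the other summands of the Fischer decomposition. Expanding in $\theta^2$ and using \eqref{EqRiesz}, we get for large $\operatorname{Re}\lambda$
\[
\Gamma(\lambda)\mc I_\lambda(f)=2^{1-2\lambda}\pi^{1-m/2}\int_\Omega\int_B\frac{(-R^2)^{\lambda-\nu-1}}{\Gamma(\lambda-\nu)}\,f .
\]
On $\{x_0>0\}$ the function $Q$ is a submersion. There the kernel continues analytically in $\lambda$, and at $\lambda=\nu$ it equals $\delta(x_0^2-r^2)$. This proves the formula when $f$ vanishes near the origin.

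Now let $f=p\varphi$ with $p\in\mc P_d$. The integrand on $\R^{m-1}$ is $O(s^{d-1-2n})$ near $0$, which is integrable because $d+M>2$. Let $\chi\in C_c^\infty(\R^m)$ equal $1$ near $0$. By Lemma \ref{LemI}(2),
\[
\intC p\,\varphi\,\chi(x/\varepsilon)=\varepsilon^{d+2\nu}\intC p\,\varphi(\varepsilon x)\,\chi\longrightarrow0\qquad(\varepsilon\to0).
\]
The formula for $f$ is therefore the limit of the formulas for $(1-\chi(x/\varepsilon))f$.
\end{proof}

Thus $\intC$ is a convergent integral over the cone if $M\geq3$ or $M$ is exceptional. For odd $M\leq1$ it is a regularisation of that integral at the vertex.

\section{The Fock space}\label{SecFock}

\subsection{Definition and properties}

Let $F^\circ$ be the image of $\bigoplus_{k\geq\kappa}\mc H_k$ in $F$, and $F_k^\circ$ its part of degree $k$. For $u\in\mc H_k$ with $k\geq\kappa$ we have
\begin{equation}\label{EqHarm}
z_iu-\frac{R^2\partial_iu}{2(\nu+k)}\in\mc H_{k+1},\qquad \mc B_iu=2(\nu+k-1)\partial_iu .
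\end{equation}
The last expression vanishes for $k=\kappa$. Hence $F^\circ$ is a submodule.

\begin{Definition}
The \emph{renormalised Bessel--Fischer product} on $F^\circ$ makes different degrees orthogonal and is given by
\[
\gip{u,v}:=2^k\,\Gamma(\nu+k)\,\ip{u,v}\qquad(u,v\in\mc H_k).
\]
\end{Definition}

By \eqref{EqFischer}, harmonic polynomials are orthogonal to $\ip{R^2}$. So the product is well defined, and only one of the two representatives has to be harmonic. It is superhermitian, and \eqref{EqFischer} and \eqref{EqHarm} give \eqref{EqAdj}. It is therefore invariant.

\begin{Proposition}[explicit form]\label{PropExplicit}
The space $F^\circ$ is the orthogonal sum of the $E_{abj}$ with $a+b+j\geq\kappa$. For $h,h'\in\He_b$ and $g,g'\in\Ho_j$ we have $\gip{Q^ahg,Q^ah'g'}=w_{abj}\ip{h,h'}\ip{g,g'}$, where
\[
w_{abj}=2^{4a+b+j}\,a!\,\big(\tfrac m2+b\big)_a\,(j-n)_a\,\Gamma(\nu+a+b+j)\neq0 .
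\]
In particular $\gip{\cdot,\cdot}$ is non-degenerate. For regular $M$ we have $F^\circ=F$ and $\gip{\cdot,\cdot}=\Gamma(\nu)\bip{\cdot,\cdot}$.
\end{Proposition}

\begin{proof}
Put $\alpha=\frac m2+b$ and $\gamma=j-n$, and let
\[
h_l=\frac{Q^lh}{l!\,(\alpha)_l},\qquad g_i=\frac{\theta^{2i}g}{i!\,(\gamma)_i}\qquad(l\geq0,\ 0\leq i\leq n-j).
\]
By \eqref{EqLap}, $\Delta(h_lg_i)=4(h_{l-1}g_i+h_lg_{i-1})$ with $h_{-1}=g_{-1}=0$. If $\sum_ic_ih_{a-i}g_i$ is harmonic, then $c_{i+1}=-c_i$, and for $a>n-j$ also $c_{n-j}=0$. Thus $\mc H_k$ is spanned by the polynomials
\[
H_a(h,g)=\sum_{i=0}^a(-1)^ih_{a-i}g_i,\qquad 2a+b+j=k,\quad a+j\leq n .
\]
Modulo $R^2$ we have $H_a(h,g)=\tau\,Q^ahg$. By the Chu--Vandermonde identity,
\[
\tau=\sum_{i=0}^a\frac1{i!\,(a-i)!\,(\alpha)_{a-i}(\gamma)_i}=\frac{(\nu+a+b+j)_a}{a!\,(\alpha)_a(\gamma)_a}.
\]
The factors of the numerator run from $\nu+a+b+j$ to $\nu+k-1$. For $k\geq\kappa$, we therefore have $\tau\neq0$ exactly when $a+b+j\geq\kappa$. This identifies $F^\circ$.

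In the Fischer product of $Q^ahg$ with any $H_{a'}(h',g')$ only the term $i=0$ can contribute. This gives the orthogonality, and also $\ip{Q^ahg,H_a(h',g')}=4^a\ip{h,h'}\ip{g,g'}$. Hence $w_{abj}=2^k\Gamma(\nu+k)4^a/\tau$, which is the stated value. The last assertion follows from $\gip{1,1}=\Gamma(\nu)$.
\end{proof}

\subsection{The reproducing kernel}

We renormalise the kernel of \cite[Lemma 4.10]{BCD} by putting
\[
\mathbb K_l(x,z):=\frac{(x|z)^l}{4^l\,l!\,\Gamma(\nu+l)} .
\]
It vanishes for $l<\kappa$. Since $\Delta_x(x|z)^l$ is a multiple of $R_z^2$, we may view $\mathbb K_l$ as an element of $\mc H_l\otimes F$. From $u(\tilde\partial_x)(x|z)^l=2^l\,l!\,u(z)$ for $u\in\mc P_l$, and from \eqref{EqHarm}, we get
\begin{equation}\label{EqKernel}
\gip{u,\mathbb K_l(\cdot,z)}=u(z)\quad(u\in F_l^\circ),\qquad \tB_0\,\mathbb K_l(\cdot,z)=z_0\,\mathbb K_{l-1}(\cdot,z).
\end{equation}
Here $z$ is a formal parameter and is not conjugated.

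\subsection{The integral over the complex cone}

Normalise the Berezin integral in the variables $z,\bar z$ by $\int_{\C^{m|2n}}e^{-z\cdot\bar z}=1$. Integration over the complex cone $\mathbb X=\{R^2=0\}\setminus\{0\}$ means integration against $\delta(R^2)$, in the sense that
\[
\int_{\mathbb X}f:=\lim_{\varepsilon\downarrow0}\int_{\C^{m|2n}}\frac1{\pi\varepsilon}\,e^{-R_z^2R_{\bar z}^2/\varepsilon}f .
\]
Let $\widetilde K_\alpha(t)=(t/2)^{-\alpha}K_\alpha(t)$ be the renormalised K-Bessel function. The next result extends \cite[Proposition 2.6]{HKMO}. It covers all of $F^\circ$ unless $M\leq1$ is odd.

\begin{Proposition}
If $u$ and $v$ are sums of harmonic polynomials of degrees greater than $-\nu$, then
\[
\gip{u,v}=2^{3-2\nu}\pi\int_{\mathbb X}u(z)\,\bar v(\bar z)\,\widetilde K_{\nu-1}\big(\sqrt{z|\bar z}\big).
\]
\end{Proposition}

\begin{proof}
By invariance under $z\mapsto e^{\imath t}z$ we may assume $u,v\in\mc H_k$. For all polynomials we have $\int p(z)\bar p'(\bar z)e^{-z\cdot\bar z}=\ip{p,p'}$. Indeed, the two sides agree for $p=1$, and integration by parts shows that the left side satisfies \eqref{EqFischer}. Moreover $\ip{R^{2a}u,R^{2a}v}=4^aa!(\nu+k+1)_a\ip{u,v}$. For $t>0$ and $w\in\C$ it follows that
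\[
\int_{\C^{m|2n}}e^{wR_z^2-\bar wR_{\bar z}^2}\,u\,\bar v\,e^{-z\cdot\bar z/t}=t^{M+k}\big(1+4t^2|w|^2\big)^{-\nu-k-1}\ip{u,v}.
\]
To see this, rescale $z$, expand for small $w$, and note that both sides are real analytic in $w$. Now insert
\begin{gather*}
\frac1{\pi\varepsilon}e^{-R_z^2R_{\bar z}^2/\varepsilon}=\frac1{\pi^2}\int_\C e^{wR_z^2-\bar wR_{\bar z}^2-\varepsilon|w|^2}{\rm d}^2w,\\
\widetilde K_{\nu-1}\big(\sqrt{z|\bar z}\big)=2^{\nu-2}\int_0^\infty e^{-z\cdot\bar z/t-t/2}\,t^{-\nu}{\rm d}t .
\end{gather*}
The same rescaling shows that Fubini's theorem applies, because $M+k-\nu>0$. As $\varepsilon\downarrow0$, the integral over $w$ contributes $\pi/(4t^2(\nu+k))$ by monotone convergence. The integral over $\mathbb X$ is thus
\[
\frac{2^{\nu-2}\ip{u,v}}{4\pi(\nu+k)}\int_0^\infty t^{\nu+k}e^{-t/2}{\rm d}t=\frac{2^{2\nu-3}}{\pi}\gip{u,v}.\qedhere
\]
\end{proof}

\section{The Fock model of the supergroup}\label{SecModel}

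\subsection{The module $F$}

\begin{Theorem}[decomposition of $F$]\label{ThDec}
The following hold.
\begin{itemize}\itemsep=0pt
\item[$(1)$] For $m\geq3$ the module $F^\circ$ is simple. For $m=2$ it is the direct sum of two simple modules, generated by $\zeta_+^\kappa$ and $\zeta_-^\kappa$.
\item[$(2)$] As an ideal of $F$, the module $F^\circ$ is generated by $\mc H_\kappa$.
\item[$(3)$] If $M$ is exceptional, then $F/F^\circ$ is simple and finite-dimensional, and $F^\circ$ is the radical of $\bip{\cdot,\cdot}$.
\end{itemize}
\end{Theorem}

\begin{proof}
By \eqref{EqRho}, submodules are ideals. By \eqref{EqF}, $F$ is multiplicity free under $\C\E\oplus\mf{so}(m)\oplus\mf{sp}(2n)$. We call its simple summands \emph{blocks}. They are the $E_{abj}$, except that for $m=2$ and $b\geq1$ this space splits into $E^\pm_{abj}=Q^a\zeta_\pm^b\Ho_j$. Every submodule is a sum of blocks.

(1) Let $m\geq3$ and let $U\subset F^\circ$ be a submodule. By Proposition \ref{PropExplicit}, $F^\circ=U\oplus U^\perp$. Both summands are ideals, so $UU^\perp=0$. One of them contains $\zeta_+^\kappa$. Since $Q$ is irreducible, \eqref{EqF} shows that this is not a zero divisor. Hence the other summand vanishes.

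Let $m=2$. Then $Q=-\zeta_+\zeta_-$ and $\kappa=n+1$, so $b\geq1$ on $F^\circ$. Let $F_\pm^\circ$ be the sum of the blocks $E_{abj}^\pm$ in $F^\circ$. By \eqref{EqF} and $a+b\geq n-j+1$, multiplication by $\zeta_\mp$ is nilpotent on $F^\circ_\pm$, while multiplication by $\zeta_\pm$ is injective on $F_\pm^\circ$ and preserves it. So $F_\pm^\circ$ is the generalised kernel of $\zeta_\mp$ in $F^\circ$. It is a submodule, because $\zeta_\mp$ is the action of an $\ad$-nilpotent element of $\g_\C$. The previous argument now applies to each of $F_\pm^\circ$.

(2) The space $\mc H_\kappa$ is killed by the $\mc B_i$ and is stable under $\E$ and the $L_{ij}$. By the Poincar\'e--Birkhoff--Witt theorem, the ideal it generates is a submodule. This submodule contains $\zeta_\pm^\kappa$, so it equals $F^\circ$ by (1).

(3) Only finitely many $E_{abj}$ have $a+b+j<\kappa$. A submodule $U\supsetneq F^\circ$ contains an element $v=Q^ahg\neq0$ of one of them. Choose $a$ minimal. If $a\geq1$, then by \eqref{EqLap}
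\[
\mc B_0v\equiv4a(a+j-n-1)\,Q^{a-1}z_0hg\pmod{Q^a\mc P^{\rm e}g}.
\]
As $Q$ does not divide $z_0h$, this has a non-zero component in $E_{a-1,b+1,j}$, contradicting minimality. So $v$ is harmonic of degree less than $\kappa$. On such polynomials $\mc B_i$ is a non-zero multiple of $\partial_i$. Therefore $1\in U$ and $U=F$.

Finally, elements of $F^\circ$ have no constant term, so $F^\circ$ lies in the radical of $\bip{\cdot,\cdot}$. The radical is a proper submodule, hence equals $F^\circ$.
\end{proof}

\subsection{The Hilbert superspace}

Let $S_{\rm o}$ act on the part of $\Lambda$ of degree $j$ as $(-1)^{j(j-1)/2}$ times the symplectic substitution $z_i\mapsto\sum_kz_k\beta^{ki}$. It preserves $\Ho_j$ and the Fischer product, its square is $(-1)^j$, and $\ip{\theta^I,S_{\rm o}\theta^{I'}}=\delta_{II'}$. Define $S$ on $F^\circ$ by
\[
S(Q^ahg):=(-1)^a\sgn\Gamma(\nu+a+b+j)\;Q^ah\,S_{\rm o}g .
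\]
The sign is that of $w_{abj}$. Hence $(u,v):=\gip{u,Sv}$ is positive definite.

\begin{Definition}
The \emph{Fock space} $\widehat F$ is the completion of $F^\circ$ in the norm $\|u\|=(u,u)^{1/2}$.
\end{Definition}

It is a Hilbert superspace with fundamental symmetry $S$. Write $\asymp$ for comparability up to constants depending only on $m$ and $n$. Stirling's formula gives
\begin{equation}\label{EqWeight}
|w_{abj}|\asymp2^b\,b!\,(1+b)^{\nu-1+2a+j}.
\end{equation}
Replacing $Q$ by $-\theta^2$, we can write each element uniquely as $u=\sum u_{I,b}\,\theta^I$ with $u_{I,b}\in\He_b$. Then
\begin{equation}\label{EqNorm}
\|u\|^2\asymp\sum_{I,b}2^b\,b!\,(1+b)^{\nu-1+\deg\theta^I}\ip{u_{I,b},u_{I,b}} .
\end{equation}
For $h\in\He_b$ we have $|h(z)|^2\leq\ip{h,h}|z|^{2b}/b!$. So for $u\in\widehat F$ the series converges to an entire superfunction. Its restriction to $\mathbb X$ determines each homogeneous part modulo $R^2$. Thus $\widehat F$ is a space of holomorphic superfunctions on $\mathbb X$.

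Fix a norm $|\cdot|$ on $\g_\C$.

\begin{Lemma}\label{LemEst}
There is a constant $C$ such that for all $u\in F^\circ$:
\begin{itemize}\itemsep=0pt
\item[$(1)$] $\|\rho(X)u\|\leq C|X|\,\|(1+\E)u\|$ for $X\in(\g_{\bar0})_\C$;
\item[$(2)$] $\|\rho(Y)u\|\leq C|Y|\,\|(1+\E)^2u\|$ for $Y\in\g$;
\item[$(3)$] $|\operatorname{Re}(\rho(X)u,u)|\leq C|X|\,\|u\|^2$ for $X\in\g_{\bar0}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $i<m$ and $h\in\He_b$. Write $z_ih=h'+Qh''$ with $h'\in\He_{b+1}$ and $h''=\partial_ih/(m+2b-2)$, where $h''=0$ if $b=0$. Then
\[
\ip{h',h'}\leq(b+1)\ip{h,h},\qquad \ip{h'',h''}=O\big((1+b)^{-1}\big)\ip{h,h}.
\]
Accordingly $z_i=z_i'+z_i''$, where $z_i'$ maps $E_{abj}$ to $E_{a,b+1,j}$ and $z_i''$ maps it to $E_{a+1,b-1,j}$. The second map is zero if $a+j=n$. By \eqref{EqWeight}, each shift multiplies the weight by $O(1+b)$. So $z_i'$ has norm $O(1+b)$ on $E_{abj}$, and $z_i''$ is \emph{bounded} on $F^\circ$.

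By \eqref{EqNorm}, multiplication by an odd variable has norm $O((1+k)^{1/2})$ on $F_k^\circ$. Since $S$ is unitary, \eqref{EqAdj} shows that $\tB_i$ obeys the same bound as $z_i$, for every $i$. Elements of $\mf{so}(m)$ have norm $O(b)$ on $E_{abj}$. Elements of $\mf{sp}(2n)$ act only on the factors $\Ho_j$, so they are bounded. This proves (1). Part (2) follows because the remaining generators are supercommutators of the $z_i$ and $\tB_j$.

For (3), put $A=\rho(X)$. Invariance gives
\[
2\operatorname{Re}(Au,u)=\gip{u,(SA-AS)u},
\]
so it suffices to show that $SA-AS$ is bounded. The operator $\E$ and the algebra $\mf{so}(m)$ commute with $S$, and $\mf{sp}(2n)$ acts boundedly. Let $i<m$. On $E_{abj}$ with $\nu+a+b+j>0$, the operator $S$ commutes with $z_i'$ and anticommutes with $z_i''$. Only finitely many other $E_{abj}$ exist. Hence $Sz_i-z_iS$ is bounded. By \eqref{EqAdj}, and since $S^{-1}=\pm S$ on each parity, $S\tB_i-\tB_iS$ is bounded as well.
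\end{proof}

\subsection{Integration to the group level}

\begin{Theorem}[superunitarity]\label{ThSUR}
For all $m\geq2$ and $n\geq0$ the module $F^\circ$ integrates to a superunitary representation $(\rho_0,\rho)$ of $G$ on $\widehat F$. It satisfies $\|\rho_0(\exp X)\|\leq e^{C|X|}$ for $X\in\g_{\bar0}$, and the elements of $F^\circ$ are analytic vectors. It is irreducible for $m\geq3$, and a sum of two irreducible representations for $m=2$.
\end{Theorem}

\begin{proof}
We use analytic vectors, as in \cite{Ne}, with Lemma \ref{LemEst}(3) in place of skew-symmetry. Let $\mc D\subset\widehat F$ be the Fr\'echet space on which all norms $\|(1+\E)^lu\|$ are finite. Each $\rho(Y)$ changes degrees by at most one, so it extends continuously to $\mc D$. The commutation relations, the invariance of the form and Lemma \ref{LemEst} remain valid on $\mc D$.

For $u\in F^\circ$ of degree at most $k$ and $X_1,\dots,X_l\in(\g_{\bar0})_\C$,
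\begin{equation}\label{EqAnalytic}
\|\rho(X_1)\cdots\rho(X_l)u\|\leq C^l(k+1)_l\,|X_1|\cdots|X_l|\,\|u\| .
\end{equation}
Hence $T(X)u:=\sum_l\rho(X)^lu/l!$ converges in $\mc D$ and is holomorphic in $X$ for $C|X|<1$. This range does not depend on $u$. For real $X$, differentiating $\|T(tX)u\|^2$ and using Lemma \ref{LemEst}(3) gives $\|T(X)u\|\leq e^{C|X|}\|u\|$. So $T(X)$ extends to a bounded operator, strongly continuous in $X$. Differentiating $\gip{T(tX)u,T(tX)v}$ shows that it preserves the form.

Let $X,X'\in\g_{\bar0}$ be small and $u\in F^\circ$. By boundedness and \eqref{EqAnalytic}, $T(tX)T(tX')u$ is given by a power series in $t$ which converges for $|t|<2$. The same holds for $T(\log(\exp tX\exp tX'))u$. The two series agree by the Campbell--Hausdorff formula. Thus $\exp X\mapsto T(X)$ is a local homomorphism, and it extends to a representation $\rho_0$ of the universal cover of $G_0$. The subgroup ${\rm SO}(m)\times{\rm U}(n)$ acts by linear substitutions, and the rotation through $t$ in ${\rm SO}(2)$ acts by $e^{\pm\imath t(\nu+\E)}$. Since $\nu\in\frac m2+\mathbb Z$, the representation descends to $G_0$.

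The generator of $\rho_0(\exp tX)$ is closed and extends $\rho(X)|_{F^\circ}$, so it extends $\rho(X)|_{\mc D}$. Hence $\mc D\subset\widehat F^\infty$. The action of ${\rm SO}(2)$ gives the reverse inclusion, and the topologies agree by Lemma \ref{LemEst}(1). For $Y\in\g$ and $u\in\mc D$, the function
\[
t\longmapsto\rho_0(\exp(-tX))\,\rho(e^{t\ad X}Y)\,\rho_0(\exp tX)u
\]
has derivative zero. This proves the equivariance.

Finally, a closed subspace invariant under ${\rm SO}(2)$ is the closure of its intersection with $F^\circ$. The last assertion therefore follows from Theorem \ref{ThDec}.
\end{proof}

For $n\geq1$ the space $F^\circ$ contains the defining representation of ${\rm Sp}(2n,\R)$. So $\rho_0$ preserves no positive definite inner product, and the theorem cannot be improved to strong superunitarity in the sense of \cite{dGM}. Nor is there any freedom in the choice of completion.

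\begin{Theorem}[uniqueness]\label{ThUnique}
Let $(\sigma_0,\sigma)$ be a superunitary representation of $G$ on $\mc K$. Suppose that $\mc K^\infty$ contains $F^\circ$, with its form, as a $\g$-submodule which is dense in $\mc K$. Then the identity of $F^\circ$ extends to a topological isomorphism $\widehat F\to\mc K$ of representations.
\end{Theorem}

\begin{proof}
By the Jacobson density theorem, the operators $\sigma_0(g)$ with $g\in{\rm Sp}(2n,\R)$ span $\prod_j\operatorname{End}(\Ho_j)$. So the compact group formed by ${\rm SO}(m)$, the cover of ${\rm SO}(2)$, and $\prod_j{\rm U}(\Ho_j)$ acts continuously on $\mc K$. Averaging over it gives an equivalent Hilbert norm. By Schur's lemma this norm has the form $\|u\|_{\mc K}^2=\sum_Ec_E\|u_E\|^2$, where $E$ runs over the blocks of $F^\circ$.

In a Hilbert superspace the norm is equivalent to the dual norm $\sup_v|\gip{u,v}|/\|v\|_{\mc K}$. On $E$ these two norms are $c_E^{1/2}\|u\|$ and $c_E^{-1/2}\|u\|$. Hence the $c_E$ are bounded above and away from zero. The resulting isomorphism intertwines the group actions, because $F^\circ$ consists of analytic vectors for both by \eqref{EqAnalytic}.
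\end{proof}

\section{The Segal--Bargmann transform}\label{SecSB}

\subsection{Definition and properties}

We define the transform by a finite sum and derive the integral formula afterwards.

\begin{Definition}
The \emph{Segal--Bargmann transform} $\SB\colon W\to F$ is
\[
\SB\big(p\,e^{-2x_0}\big):=\exp(\tB_0)\big(p(z/4)\big).
\]
\end{Definition}

Since $\tB_0$ lowers degrees, $\SB$ is bijective, with inverse
\begin{equation}\label{EqInv}
\SB^{-1}u=e^{-2x_0}\big(\exp(-\tB_0)u\big)(4x).
\end{equation}
It maps $W^\circ:=F^\circ e^{-2x_0}$ onto $F^\circ$. We always represent elements of $W^\circ$ by functions in $\mc S_\kappa$.

\begin{Theorem}[intertwining property]\label{ThIP}
For every $M$ and all $X\in\g$ we have $\SB\circ\,\pi(X)=\rho(X)\circ\SB$.
\end{Theorem}

\begin{proof}
The elements $\mathsf e=\frac\imath2e_0^-$, $\mathsf f=2\imath e_0^+$ and $\mathsf h=-2L_{e_0}$ act under $\pi_\C$ as $x_0$, $\tB_0$ and $2(\nu+\E)$. They satisfy the same relations as the matrices $E_{12}$, $-E_{21}$ and $\operatorname{diag}(1,-1)$. In ${\rm SL}(2,\C)$,
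\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\frac12&1\end{pmatrix}
=\begin{pmatrix}1&0\\-1&1\end{pmatrix}\begin{pmatrix}\frac12&0\\0&2\end{pmatrix}\begin{pmatrix}1&2\\0&1\end{pmatrix}.
\]
Hence $c=e^{\ad\mathsf e}e^{\frac12\ad\mathsf f}=e^{\ad\mathsf f}\,2^{-\ad\mathsf h}\,e^{2\ad\mathsf e}$. On $\pi_\C(\g_\C)$ these three factors are conjugation by $\exp(\tB_0)$, $4^{-\E}$ and $e^{2x_0}$. The product of these operators is $\SB$.
\end{proof}

\begin{Theorem}[unitary property]\label{ThUnit}
For every $M$,
\[
\bip{\SB f,\SB g}=\int_Wf\bar g\quad(f,g\in W),\qquad \gip{\SB f,\SB g}=\intC f\bar g\quad(f,g\in W^\circ).
\]
\end{Theorem}

\begin{proof}
By Lemma \ref{LemI}(4), the form $\int_Wf\bar g$ is invariant under $J^\pm$ and hence under $\g$. The transform carries it to an invariant form on $F$ with $\ip{1,1}=1$, which must be $\bip{\cdot,\cdot}$. This proves the first identity, and the second for regular $M$.

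Let $M$ be exceptional. By Proposition \ref{PropCone}, $\intC f\bar g$ is well defined on $W^\circ$. We have $\mc B_i^\lambda=\mc B_i+2(\lambda-\nu)\partial_i$. For $f,g\in\mc S_\kappa$ the products $(\mc B_if)g$, $(\partial_if)g$, $f\mc B_ig$ and $f\partial_ig$ lie in $\mc S_{2\kappa-1}$. So we may multiply Lemma \ref{LemI}(4) by $\Gamma(\lambda)$ and let $\lambda\to\nu$. It follows that $\intC f\bar g$ is invariant. Thus
\[
D(u,v):=\gip{u,v}-\intC\SB^{-1}u\;\overline{\SB^{-1}v}
\]
is an invariant form on $F^\circ$. By Theorem \ref{ThDec}(1), it suffices to show that $u=\zeta_\pm^\kappa$ lies in its radical.

The operators $\E$ and $L_{01}$ are symmetric for $D$ and diagonalisable with real eigenvalues. The vector $u$ spans their joint eigenspace for $(\kappa,\pm\kappa)$. So we only need $D(u,u)=0$. Since $\nu+\kappa=1$, we have $\gip{u,u}=4^\kappa\kappa!$. On the other hand, $\SB^{-1}u=4^\kappa\zeta_\pm^\kappa e^{-2x_0}$, and Lemma \ref{LemI}(1) gives
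\[
\mc I_\lambda\big(e^{-4x_0-t\zeta_\pm}\big)=(16+8t)^{-\lambda}.
\]
Differentiating $2\kappa$ times at $t=0$ yields $\intC16^\kappa\zeta_\pm^{2\kappa}e^{-4x_0}=4^\kappa\Gamma(\nu+2\kappa)=4^\kappa\kappa!$.
\end{proof}

For $M\geq4$ our transform and our form on $W$ coincide with those of \cite{BCD}. Indeed, an intertwiner and an invariant form are determined by their values on $e^{-2x_0}$, and the normalisations agree.

\subsection{The Schr\"odinger space}

Let $\widehat W$ be the completion of $W^\circ$ in the norm $\|f\|:=\|\SB f\|$. By Theorems \ref{ThSUR}, \ref{ThUnique}, \ref{ThIP} and \ref{ThUnit}, it carries the unique superunitary representation $(\pi_0,\pi)$ which extends $W^\circ$ with the form $\ip{f,g}_{\mc C}:=\intC f\bar g$.

For $n\geq1$ a componentwise $L^2$-norm would not serve. In the coordinates of Proposition \ref{PropCone}, the flow of $L_{01}$ replaces $x_1$ by $x_1\cosh t+r\sinh t$. As $r=s+\theta^2/(2s)+\cdots$, this substitution differentiates the components of a function. We show instead that $\widehat W$ consists of distributions.

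Let $\mc T$ be the image of the multiplication map $\mc H_\kappa\otimes\mc S\to\mc S$, with the quotient topology. For regular $M$ it equals $\mc S$. In all cases it contains the test functions supported away from the origin, because the polynomials $(x_0\pm x_i)^\kappa$ with $1\leq i<m$ have no other common zero. By Theorem \ref{ThDec}(2), every element of $W^\circ$ has a representative in $\mc T$.

\begin{Proposition}\label{PropDist}
The pairing $(f,\varphi)\mapsto\intC f\varphi$ on $W^\circ\times\mc T$ extends continuously to $\widehat W\times\mc T$, and it embeds $\widehat W$ in the dual of $\mc T$. In particular, for regular $M$ the elements of $\widehat W$ are tempered superdistributions supported on the closed forward cone.
\end{Proposition}

\begin{proof}
It suffices to consider $\varphi=p\psi$, where $\psi\in\mc S(\R^m)$ and $p=h\theta^I$ with $h\in\mc H_\kappa$. Then $v=\bar pe^{-2x_0}$ lies in $W^\circ$. For $\xi\in\R^m$ and $t>0$ put
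\[
n_\xi=\exp\Big(\sum_{l<m}\xi_le_l^-\Big),\qquad a_t=\exp\big(-(\log t)L_{e_0}\big).
\]
For $f\in W^\circ$ we have
\[
\ip{f,\pi_0(n_\xi a_t)v}_{\mc C}=t^{\nu+\deg p}\intC f\,p\,e^{2\imath x\cdot\xi-2tx_0}.
\]
Indeed, the left side is real analytic in $(\xi,t)$ because $v$ is an analytic vector, and the right side is real analytic because it is a Laplace transform. Their derivatives at $(0,1)$ agree by the formulas for $\pi$.

We have $n_{t\xi}=a_tn_\xi a_t^{-1}$. The bound in Theorem \ref{ThSUR} therefore shows that $\|\pi_0(n_\xi a_t)\|$ grows at most polynomially in $|\xi|$ and $1/t$, for $t\leq1$. By Fourier inversion there are $L>0$ and a continuous seminorm $N$ on $\mc S(\R^m)$ with
\[
\Big|\intC f\,p\,\psi\,e^{-2tx_0}\Big|\leq t^{-L}N(\psi)\,\|f\|\qquad(0<t\leq1).
\]
Take a standard dyadic partition of unity $(\chi_l)_{l\geq0}$, with $\chi_l$ supported where $|x|\asymp2^l$ for $l\geq1$. Apply the estimate with $t=2^{-l}$ to $\psi_l=\chi_l\psi\,e^{2^{1-l}x_0}$. On the support of $\chi_l$, the exponential and its derivatives are bounded uniformly in $l$. Hence $\sum_l2^{lL}N(\psi_l)\leq N'(\psi)$ for a continuous seminorm $N'$. Summing over $l$ gives
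\[
\Big|\intC fp\psi\Big|\leq N'(\psi)\,\|f\| .
\]
Finally, if $f\in\widehat W$ annihilates $\mc T$, then it is orthogonal to the dense subspace $W^\circ$. So $f=0$.
\end{proof}

\subsection{The integral formula}

Define the entire function
\[
\mathbb I(t):=\sum_{l\geq\kappa}\frac{t^l}{l!\,\Gamma(\nu+l)}=t^{(1-\nu)/2}I_{\nu-1}\big(2\sqrt t\big).
\]
For $M\geq4$, the product $\Gamma(\nu)\,\mathbb I$ is the kernel $\mathbb I_0$ of \cite{BCD}.

\begin{Theorem}[Segal--Bargmann equivalence]\label{ThMain}
Let $m\geq2$ and $n\geq0$. The Segal--Bargmann transform extends to an isomorphism of Hilbert superspaces $\widehat W\to\widehat F$ which intertwines the superunitary representations $(\pi_0,\pi)$ and $(\rho_0,\rho)$ of $G$. For every $f\in\widehat W$,
\[
\SB f(z)=e^{-z_0}\intC f(x)\,\mathbb I(x|z)\,e^{-2x_0}
\]
as holomorphic superfunctions on $\mathbb X$.
\end{Theorem}

\begin{proof}
Only the formula remains to be proved. Write $\mathbb I(t)=t^\kappa\,\mathbb J(t)$. Every derivative of $\mathbb J$ is $O(e^{3\sqrt{|t|}})$. So $z\mapsto\mathbb J(x|z)e^{-2x_0}$ is an entire superfunction with values in $\mc S$. Modulo $R_z^2$, the factor $(x|z)^\kappa$ lies in $\mc H_\kappa\otimes\mc P$. The kernel
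\[
\Phi(x,z):=e^{-z_0}\,\mathbb I(x|z)\,e^{-2x_0}
\]
is thus represented by an entire superfunction with values in $\mc T$. By Proposition \ref{PropDist}, $\intC f\Phi$ is holomorphic in $z$ and can be computed degree by degree.

By \eqref{EqKernel} and \eqref{EqInv},
\[
\SB^{-1}\mathbb K_l(\cdot,z)=e^{-2x_0}\sum_{i=0}^l\frac{(-z_0)^i}{i!}\,\mathbb K_{l-i}(4x,z).
\]
This is exactly the part $\Phi_l$ of $\Phi$ of degree $l$ in $z$. It has real coefficients. So Theorem \ref{ThUnit}, extended by continuity, gives
\[
\intC f\,\Phi_l=\gip{\SB f,\mathbb K_l(\cdot,z)} .
\]
By \eqref{EqKernel}, the right side is the part of $\SB f$ of degree $l$.
\end{proof}

\appendix
\section{Superunitarity of Harish-Chandra supermodules}\label{App}

The bare existence of a superunitary completion can be proved in greater generality, by the standard device of interpolating between a Hilbert space and its dual.

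Let $G_0$ be connected and semisimple with finite centre, and let $K$ be a maximal compact subgroup. We use three facts from \cite{Wa}.
\begin{itemize}\itemsep=0pt
\item Every Harish-Chandra module is the space of $K$-finite vectors of a continuous representation on a Hilbert space on which $K$ acts unitarily.
\item The $K$-finite matrix coefficients of such a representation depend only on the module.
\item Morphisms of Harish-Chandra modules extend to continuous $G_0$-maps between the spaces of smooth vectors (the Casselman--Wallach theorem).
\end{itemize}

\begin{Proposition}
Let $(G_0,\g)$ be a Lie supergroup with $G_0$ as above. Let $V$ be a finitely generated $(\g,K)$-module with finite $K$-multiplicities and a non-degenerate invariant superhermitian form. Then $V$ is the space of $K$-finite vectors of a superunitary representation.
\end{Proposition}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $V_{\bar0}$ and $V_{\bar1}$ are Harish-Chandra modules for $G_0$. Choose Hilbert representations for them, and let $H_0$ be the orthogonal sum. Multiplying the form by $\imath$ on $V_{\bar1}$ gives a $\g_{\bar0}$-invariant hermitian form $B$. Diagonalising $B$ on each $K$-isotypic component gives a homogeneous orthonormal basis $(v_\alpha)$ with $B(v_\alpha,v_{\alpha'})=t_\alpha\delta_{\alpha\alpha'}$ and $t_\alpha\in\R\setminus\{0\}$.

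Let $H_s$ be the completion of $V$ for the norm $\big(\sum|t_\alpha|^{2s}|c_\alpha|^2\big)^{1/2}$. The form $B$ identifies $H_1$ with the antidual of $H_0$. So $H_1$ carries the contragredient representation, whose Harish-Chandra module is again $V$. The two representations have the same matrix coefficients in the basis $(v_\alpha)$. They therefore agree on $H_0\cap H_1$, and they preserve $B$ there. By the Stein--Weiss interpolation theorem \cite[Theorem 5.4.1]{BL}, they extend to a locally bounded, hence strongly continuous, representation on $H:=H_{1/2}$.

The space $H$ is a Hilbert superspace. A fundamental symmetry is $v_\alpha\mapsto\sgn(t_\alpha)v_\alpha$ on the even part, and $-\imath$ times this map on the odd part. By the Casselman--Wallach theorem, the action map $\g_{\bar1}\otimes V\to V$ extends to a continuous $G_0$-map $\g_{\bar1}\otimes H^\infty\to H^\infty$. The commutation relations and the invariance of the form extend by density.
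\end{proof}

In particular, consider any parameters for which \cite{BF} constructs the minimal Harish-Chandra supermodule of $\mf{osp}(p,q|2n)$ together with its non-degenerate invariant form. That module integrates to a superunitary representation of the identity component of ${\rm OSp}(p,q|2n)$.

\begin{thebibliography}{99}\small\itemsep=0pt
\bibitem{Al} Alldridge A., Fr\'echet globalisations of Harish-Chandra supermodules, \emph{Int. Math. Res. Not.} (2017).
\bibitem{AS} Alldridge A., Shaikh Z., Superbosonization via Riesz superdistributions, \emph{Forum Math. Sigma} \textbf{2} (2014), e9.
\bibitem{BC1} Barbier S., Claerebout S., A Schr\"odinger model, Fock model and intertwining Segal--Bargmann transform for the exceptional Lie superalgebra $D(2,1;\alpha)$, \emph{J. Lie Theory} \textbf{31} (2021), 1153--1188.
\bibitem{BC2} Barbier S., Claerebout S., A superunitary Fock model of the exceptional Lie supergroup $\mathbb D(2,1;\alpha)$, arXiv:2301.07982.
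\bibitem{BC3} Barbier S., Claerebout S., A general approach to constructing minimal representations of Lie supergroups, arXiv:2303.00378.
\bibitem{BCD} Barbier S., Claerebout S., De Bie H., A Fock model and the Segal--Bargmann transform for the minimal representation of the orthosymplectic Lie superalgebra $\mf{osp}(m,2|2n)$, \emph{SIGMA} \textbf{16} (2020), 085.
\bibitem{BCo} Barbier S., Coulembier K., Polynomial realisations of Lie (super)algebras and Bessel operators, \emph{Int. Math. Res. Not.} (2017).
\bibitem{BF} Barbier S., Frahm J., A minimal representation of the orthosymplectic Lie supergroup, \emph{Int. Math. Res. Not.} (2021), arXiv:1710.07271.
\bibitem{Ba} Bargmann V., On a Hilbert space of analytic functions and an associated integral transform, \emph{Comm. Pure Appl. Math.} \textbf{14} (1961), 187--214.
\bibitem{BL} Bergh J., L\"ofstr\"om J., \emph{Interpolation spaces}, Springer, 1976.
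\bibitem{Cl} Claerebout S., Minimal representations of the metaplectic Lie supergroup and the super Segal--Bargmann transform, arXiv:2309.09693.
\bibitem{CD} Coulembier K., De Bie H., Hilbert space for quantum mechanics on superspace, arXiv:1101.4820.
\bibitem{DES} De Bie H., Eelbode D., Sommen F., Spherical harmonics and integration in superspace II, \emph{J. Phys. A} \textbf{42} (2009), arXiv:0905.2092.
\bibitem{dGM} de Goursac A., Michel J.-P., Superunitary representations of Heisenberg supergroups, arXiv:1601.07387.
\bibitem{FK} Faraut J., Kor\'anyi A., \emph{Analysis on symmetric cones}, Oxford University Press, 1994.
\bibitem{HKMO} Hilgert J., Kobayashi T., M\"ollers J., {\O}rsted B., Fock model and Segal--Bargmann transform for minimal representations of Hermitian Lie groups, \emph{J. Funct. Anal.} \textbf{263} (2012), 3492--3563.
\bibitem{NS} Neeb K.-H., Salmasian H., Lie supergroups, unitary representations, and invariant cones, arXiv:1012.2809.
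\bibitem{Ne} Nelson E., Analytic vectors, \emph{Ann. of Math.} \textbf{70} (1959), 572--615.
\bibitem{Ri} Riesz M., L'int\'egrale de Riemann--Liouville et le probl\`eme de Cauchy, \emph{Acta Math.} \textbf{81} (1949), 1--223.
\bibitem{Wa} Wallach N.R., \emph{Real reductive groups I, II}, Academic Press, 1988 and 1992.
\end{thebibliography}

\end{document}
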